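\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\partial_x}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Short proofs of global existence for the Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Muskat equation governs the boundary between two fluids of different densities in a porous medium. We give short proofs of both global existence theorems of Constantin, C\'ordoba, Gancedo and Strain. Their theorem on strong solutions with $\|f_0\|_1\le 1/5$ is obtained under the weaker hypothesis $\|f_0'\|_{L^\infty}<1/\sqrt3$, by showing that the integrand in the equation for $\dx^2f$ has a sign at an extremum. Their theorem on Lipschitz weak solutions is obtained for $\|f_0'\|_{L^\infty}\le1$, from an explicit iteration which preserves the bounds on the height and the slope exactly. This construction requires no local existence theory and no energy estimates.
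\end{abstract}

{\bf Mathematics subject classification:} 35A01, 76S05, 35B50

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Muskat problem \cite{Muskat} concerns two immiscible incompressible fluids in a porous medium. When the viscosities agree and the physical constants are scaled out, the velocity $v$, pressure $P$ and density $\rho$ obey
$$
v=-\nabla P-(0,\rho),\qquad \nabla\cdot v=0,\qquad \rho_t+v\cdot\nabla\rho=0 .
$$
We work in the plane, with $\rho=\rho^1$ above the graph of $f(\cdot,t)$ and $\rho=\rho^2>\rho^1$ below it. After rescaling time we may assume $\rho^2-\rho^1=2\pi$. The interface then solves \cite{CG07}
\begin{equation}\label{eq}
f_t(x,t)=PV\int_\R\dx\arctan\Big(\frac{f(x,t)-f(x-\al,t)}{\al}\Big)d\al,\qquad f(x,0)=f_0(x).
\end{equation}
This problem is locally well-posed \cite{CG07,Mat}. A slope smaller than one cannot grow \cite{CG09}, whereas steep interfaces may turn over in finite time \cite{CCFGL}.

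Constantin, C\'ordoba, Gancedo and Strain \cite{CCGS} proved two global existence theorems for \eqref{eq}. The first gives a unique strong solution if $f_0\in H^3(\R)$ and
$$
\|f_0\|_1=\int_\R|\xi||\hat f_0(\xi)|\,d\xi
$$
is below an explicit constant, for example $1/5$. It is proved by expanding the nonlinearity in a series and estimating each multilinear term in Fourier variables. The constant was raised to about $1/3$ in \cite{CCGRS}. The second theorem gives a weak solution if $f_0$ is bounded and $\|f_0'\|_{L^\infty}<1$. Its proof adds two dissipative terms, modifies the difference quotient, solves the resulting equation by $H^3$ energy estimates, and passes to the limit with a compactness lemma in a space of negative order. Regularized equations of this kind are also the basis of \cite{CCGRS,DLL}.

Later, Constantin, Gancedo, Shvydkoy and Vicol \cite{CGSV} found a maximum principle for $\dx^2f$ when the slope is below a small unspecified constant, using nonlinear lower bounds for the dissipation. Cameron \cite{Cam} obtained global classical solutions for all slopes below one, which is stronger than either theorem of \cite{CCGS}. He constructs a modulus of continuity for $\dx f$ by a two-point argument and then applies a regularity criterion from \cite{CGSV}.

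Our aim is to simplify the proofs of the two theorems, and we do not recover the regularity in \cite{Cam} for slopes between $1/\sqrt3$ and $1$. The paper has three parts.

\medskip

1) In Section \ref{sec:L2} we compute three derivatives of the angle of a secant of the graph, keeping one endpoint fixed. The rest of the paper is based on these formulas. They give at once the logarithmic $L^2$ identity of \cite{CCGS}.

\medskip

2) In Section \ref{sec:strong} we prove global existence and uniqueness in $C([0,T];H^3(\R))$ for $\|f_0'\|_{L^\infty}<1/\sqrt3$. The idea of a maximum principle for $\dx^2f$ is from \cite{CGSV}. What we observe is that, with the equation suitably written, the integrand has the right sign for each $\al$, so that no integral has to be estimated. The number $1/\sqrt3$ is also the threshold of Cameron's comparison principle \cite[Theorem 1.2]{Cam3}. The only results we quote without proof are those of the local theory for large data.

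\medskip

3) In Section \ref{sec:weak} we construct global weak solutions for bounded $f_0$ with $\|f_0'\|_{L^\infty}\le1$. The weak formulation is that of \cite{CCGS}: for every $\eta\in C_c^\infty(\R\times[0,T))$,
\begin{multline}\label{wf}
\int_0^T\!\!\int_\R\eta_tf\,dx\,dt+\int_\R\eta(x,0)f_0(x)\,dx\\
=\lim_{R\to\infty}\int_0^T\!\!\int_\R\eta_x\int_{|\al|<R}\arctan\Big(\frac{f(x,t)-f(x-\al,t)}{\al}\Big)d\al\,dx\,dt .
\end{multline}
We average against the kernel $e^{-|x|/h}/2h$, take one explicit Euler step, and repeat. Stabilizing an explicit step by averaging is the idea of the Lax--Friedrichs scheme \cite{Lax}, and this kernel appears in Rosenau's regularization of conservation laws \cite{ST}. Its role here is that the average $w$ of a nonnegative function satisfies $|w'|\le w/h$. This turns the maximum principle of \cite{CG09} into an inequality valid at every point, which survives a finite time step.

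\section{The secant angle and the $L^2$ maximum principle}\label{sec:L2}

Given a function $f$ on $\R$, we write
$$
s=\frac{f(x)-f(x-\al)}{\al}=\int_0^1f'(x-\lambda\al)\,d\lambda,\qquad\theta=\arctan s,
$$
and $p=f'(x)$, $r=f''(x)$. Note that $|s|\le\|f'\|_{L^\infty}$, and that $\theta$ is smooth across $\al=0$ if $f$ is smooth. The derivatives of $\arctan$ at $s$ are
$$
A=\frac1{1+s^2},\qquad A'=-2sA^2,\qquad A''=-2A^3(1-3s^2).
$$

The operator $D=\dx+\partial_\al$ differentiates in $x$ with $x-\al$ held fixed. Applying it repeatedly to $\al s=f(x)-f(x-\al)$ we get
$$
u:=Ds=\frac{p-s}{\al},\qquad D^2s=\frac{r-2u}{\al},\qquad D^3s=\frac{f'''(x)-3D^2s}{\al}.
$$
By the chain rule, $D^2\theta=AD^2s+A'u^2$ and $D^3\theta=AD^3s+3A'uD^2s+A''u^3$. Hence
\begin{align}
D\theta&=\frac{Ap}{\al}-\frac{As}{\al},\label{D1}\\
D^2\theta&=\frac{Ar}{\al}-2A^2(1+ps)\,\frac{p-s}{\al^2},\label{D2}\\
D^3\theta&=\frac{Af'''(x)}{\al}-3B\,\frac{r-2u}{\al^2}+A''u^3,\label{D3}
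\end{align}
where
$$
B=A-(p-s)A'=A^2(1+2ps-s^2).
$$
Formulas \eqref{D1} and \eqref{D2} are the integrands behind the maximum principles of \cite{CG09}; see also \cite{Cam}. Inside an integral in $\al$, the operators $D$ and $\dx$ differ only by boundary terms. This controls the principal value at infinity.

\begin{lemma}\label{tail}
Let $f\in C^1(\R)$ with $|f'|\le L$, let $0<a<b$, and let $q\in\{2,\infty\}$. Then
$$
\Big\|\dx\int_{a<|\al|<b}\theta\,d\al\Big\|_{L^q}\le\frac{(12+4L^2)\|f\|_{L^q}}{a}.
$$
\end{lemma}

\begin{proof}
The function to be estimated is $\int_{a<|\al|<b}D\theta\,d\al$ plus four boundary values of $\pm\theta$. The odd function $p/\al$ has integral zero, and
$$
\Big|D\theta-\frac p\al\Big|=\frac{A|1+ps||s|}{|\al|}\le(1+L^2)\frac{|s|}{|\al|},\qquad|\theta|\le|s|.
$$
It remains to use $\|s(\cdot,\al)\|_{L^q}\le2\|f\|_{L^q}/|\al|$.
\end{proof}

Call a solution of \eqref{eq} \emph{smooth} if it is $C^1$ in time with values in every $H^k(\R)$. For such a solution, Lemma \ref{tail} shows that the principal value in \eqref{eq} converges in $L^2$ and in $L^\infty$. As $|\al|\to\infty$ we have, uniformly in $x$,
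$$
\theta=O(|\al|^{-1}),\qquad D^k\theta=\frac{\dx^kf(x)}{\al}+O(\al^{-2})\quad(k=1,2,3).
$$
So for $k=0,1,2$ the integrals $\int_{-R}^RD^{k+1}\theta\,d\al$ converge uniformly as $R\to\infty$, and they differ from $\dx\int_{-R}^RD^k\theta\,d\al$ by $O(1/R)$. Therefore
\begin{equation}\label{evol}
\partial_t\dx^kf=PV\int_\R D^{k+1}\theta\,d\al,\qquad k=0,1,2 .
\end{equation}

We finish with the $L^2$ identity, following the computation of \cite{CCGS} in the present notation. Let $G(s)=\int_0^s\arctan y\,dy=s\theta-\frac12\ln(1+s^2)$. Since $p=s+\al u$,
$$
p\,\theta=\tfrac12\ln(1+s^2)+D\big(\al G(s)\big).
$$
As $0\le G(s)\le s^2/2$, the integral of the last term over the strip $\R\times(-R,R)$ is $O(\|f\|_{L^2}^2/R)$. Multiplying \eqref{eq} by $2f$ and integrating by parts in $x$, we find that smooth solutions satisfy
\begin{equation}\label{log}
\frac{d}{dt}\|f\|_{L^2}^2=-2\lim_{R\to\infty}\int_{-R}^R\int_\R p\,\theta\,dx\,d\al=-\int_\R\int_\R\ln(1+s^2)\,dx\,d\al\le0 .
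\end{equation}

\section{Strong solutions for slope less than $1/\sqrt3$}\label{sec:strong}

\begin{thm}\label{thm:strong}
Let $f_0\in H^3(\R)$ with $L=\|f_0'\|_{L^\infty}<1/\sqrt3$. For every $T>0$, problem \eqref{eq} has a unique solution $f\in C([0,T];H^3(\R))$. The norms $\|\dx f\|_{L^\infty}$ and $\|\dx^2f\|_{L^\infty}$ do not increase in time.
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.1]{CCGS}, whose hypothesis is $\|f_0\|_1<c_0$ with $2\sum_{n\ge1}(2n+1)^{2+\delta}c_0^{2n}\le1$ and $0<\delta<1/2$. Indeed, the term $n=1$ forces $18c_0^2\le1$, and Fourier inversion gives $\|f_0'\|_{L^\infty}\le\|f_0\|_1<1/\sqrt{18}$.
\end{rem}

We use the following two local results, which hold for $f_0\in H^3(\R)$ of any size.

\begin{itemize}
\item[(i)] (\cite{CG07}.) For some $T_0>0$ there is a solution in $C([0,T_0];H^3)$.
\item[(ii)] (\cite[Theorems 1.1 and 1.3]{Mat}.) Fix $\sigma\in(3/2,2)$. There is a unique maximal solution
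$$
f\in C([0,T_+);H^\sigma)\cap C((0,T_+);H^2)\cap C^1((0,T_+);H^1).
$$
It is smooth on $(0,T_+)$. If $\|f\|_{H^\sigma}$ is bounded on $[0,T]\cap[0,T_+)$ for every $T$, then $T_+=\infty$.
\end{itemize}
The right side of \eqref{eq} is continuous from $H^2$ to $H^1$ \cite[Section 3]{Mat}, so any solution in $C([0,T];H^3)$ coincides with the maximal one. This gives uniqueness and, with (i), shows that $f\in C([0,T_+);H^3)$. By \eqref{log}, we will have $T_+=\infty$ once we bound $\|\dx^2f\|_{L^2}$ on bounded time intervals. The main step is the following lemma.

\begin{lemma}\label{sign}
Let $f$ belong to every $H^k(\R)$, and let $x\in\R$.
\begin{itemize}
\item[(a)] If $f'(x)=\|f'\|_{L^\infty}\le1$, then $D^2\theta(x,\al)\le0$ for all $\al\ne0$.
\item[(b)] If $f''(x)=\|f''\|_{L^\infty}$ and $\|f'\|_{L^\infty}\le1/\sqrt3$, then $D^3\theta(x,\al)\le0$ for all $\al\ne0$.
\end{itemize}
\end{lemma}

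\begin{proof}
(a) In \eqref{D2} we have $r=0$, $p-s\ge0$ and $1+ps\ge0$.

(b) Here $f'''(x)=0$. By Taylor's formula $2u=f''(\xi)$ for some $\xi$, so $2|u|\le r$. Put $Q=A^2(1-3s^2)\ge0$. Then $A''=-2AQ$, and
$$
B\ge A^2(1-p^2-2s^2)\ge\tfrac23Q .
$$
Since $\al^2u^2=(p-s)^2$, formula \eqref{D3} gives
$$
\al^2D^3\theta=-3B(r-2u)-2AQ(p-s)^2u\le-2Q\Big(r-\big(2-A(p-s)^2\big)u\Big).
$$
As $0\le A(p-s)^2\le4/3$, the last bracket is at least $r-2|u|\ge0$.
\end{proof}

The functions $m_k(t)=\|\dx^kf\|_{L^\infty}(t)$, $k=1,2$, are continuous on $[0,T_+)$ and locally Lipschitz on $(0,T_+)$. Let $m_k$ be differentiable at $t$. Replacing $f$ by the solution $-f$ if necessary, choose $x$ with $\dx^kf(x,t)=m_k(t)$. The function $m_k-\dx^kf(x,\cdot)$ has a minimum at $t$, so by \eqref{evol}
$$
m_k'(t)=PV\int_\R D^{k+1}\theta(x,\al)\,d\al .
$$
Part (a) shows that $m_1'\le0$ almost everywhere as long as $m_1\le1$. Hence $m_1$ is nonincreasing and $m_1\le L$. Part (b) then shows that $m_2$ is nonincreasing, so that $m_2\le M:=\|f_0''\|_{L^\infty}$.

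Next we estimate $r=\dx^2f$ in $L^2$. We multiply \eqref{eq} by $\dx^4f$, integrate by parts in $x$, and use $\dx^2\theta=As_{xx}+A's_x^2$. This gives
$$
\frac12\frac{d}{dt}\|r\|_{L^2}^2=\lim_{R\to\infty}\int_{-R}^R\int_\R\Big(-r_xAs_{xx}+2A'rs_xs_{xx}+A''rs_x^3\Big)dx\,d\al .
$$
Because $\al s_{xx}=r(x)-r(x-\al)$, we have $D(\al s_{xx})=r_x$. Also $D(A/\al)=-B/\al^2$. Thus
$$
-r_xAs_{xx}=-\tfrac12Bs_{xx}^2-D\big(\tfrac12\al As_{xx}^2\big),
$$
and the integral of the last term over the strip is $O(\|r\|_{L^2}^2/R)$. Now
$$
B\ge\kappa:=\tfrac9{16}(1-3L^2)>0,\qquad|A'|\le1,\qquad|A''|\le2,
$$
so Young's inequality yields
$$
\frac12\frac{d}{dt}\|r\|_{L^2}^2\le\int_\R\int_\R\Big(\frac2\kappa\,r^2s_x^2+2|r||s_x|^3\Big)dx\,d\al .
$$
Finally, $s_x=(f'(x)-f'(x-\al))/\al$ satisfies
$$
\|s_x(\cdot,\al)\|_{L^2}\le\|r\|_{L^2},\qquad|s_x|\le\mu(\al):=\min\{M,2/|\al|\},
$$
and $\int_\R\mu^2\,d\al=8M$. We arrive at
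$$
\frac12\frac{d}{dt}\|r\|_{L^2}^2\le16\Big(1+\frac1\kappa\Big)M\|r\|_{L^2}^2 .
$$
Gronwall's inequality gives the required bound, and Theorem \ref{thm:strong} is proved.\qed

\section{Weak solutions for slope at most $1$}\label{sec:weak}

The next theorem contains \cite[Theorem 4.1]{CCGS}. Its proof uses only \eqref{D1}, \eqref{D2} and Lemma \ref{tail}.

\begin{thm}\label{thm:weak}
Let $Y=\|f_0\|_{L^\infty}<\infty$ and $L=\|f_0'\|_{L^\infty}\le1$. There is a function $f\in C(\R\times[0,\infty))$ with $f(\cdot,0)=f_0$ which satisfies \eqref{wf} for every $T>0$, and
$$
\|f\|_{L^\infty}(t)\le Y,\qquad\|\dx f\|_{L^\infty}(t)\le L\qquad\mbox{for all }t\ge0 .
$$
In particular $f\in L^\infty([0,\infty);W^{1,\infty}(\R))$.
\end{thm}

\subsection{A priori bounds}

For $0<h<1$ let
$$
K(x)=\frac1{2h}e^{-|x|/h},\qquad I=\{h<|\al|<1/h\},\qquad N(F)=\dx\int_I\theta[F]\,d\al,
$$
where $\theta[F]$ is the secant angle of $F$. If $g\in W^{1,\infty}(\R)$, then $F=K*g$ is of class $C^2$ with bounded derivatives, and
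\begin{equation}\label{resolvent}
F-g=h^2F'',\qquad\|F-g\|_{L^\infty}\le h\|g'\|_{L^\infty}.
\end{equation}
If $w$ is the convolution of $K$ with a bounded nonnegative function, then the form of $K$ shows that
\begin{equation}\label{harnack}
w\ge0,\qquad|w'|\le\frac wh,\qquad w(y)\le3w(x)\quad\mbox{for }|x-y|\le h .
\end{equation}

\begin{lemma}\label{step}
Let $|g|\le Y$, $|g'|\le L\le1$ and $F=K*g$. With $C_h=(4\ln(1/h)+20)/h$, we have at every point
$$
N(F)\le C_h(Y-F),\qquad\dx N(F)\le C_h(L-F').
$$
\end{lemma}

\begin{proof}
The symbols $s,\theta,p,r,A$ now refer to $F$. For a function $\Phi(x,\al)$ put
$$
\mathcal E(\Phi)=-\int_I\partial_\al\Phi\,d\al=\sum_{\al=\pm h}\sgn(\al)\Phi-\sum_{\al=\pm1/h}\sgn(\al)\Phi .
$$
Since $\dx=D-\partial_\al$ and $\dx^2=D^2-\partial_\al(D+\dx)$,
$$
N(F)=\int_ID\theta\,d\al+\mathcal E(\theta),\qquad\dx N(F)=\int_ID^2\theta\,d\al+\mathcal E(D\theta+\dx\theta).
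$$
We will use $\int_I|\al|^{-1}d\al=4\ln(1/h)$ and $\int_I\al^{-2}d\al\le2/h$. Below, $w$ stands for $w(x)$ and $\tilde w$ for $w(x-\al)$.

For the first bound take $w=Y-F=K*(Y-g)$, which obeys \eqref{harnack}. Then $p=-w'$ and $s=(\tilde w-w)/\al$, so \eqref{D1} gives
$$
D\theta\le\frac{w}{h|\al|}+\frac{w}{\al^2},\qquad\sgn(\al)\theta=\arctan\frac{\tilde w-w}{|\al|}.
$$
The last expression is at least $-w/|\al|$ for all $\al$, and at most $2w/h$ for $|\al|=h$. Thus $\mathcal E(\theta)\le4w/h+2hw$, and $N(F)\le C_hw$.

For the second bound take $w=L-F'=K*(L-g')$, which also obeys \eqref{harnack}. Let $\bar w$ be the mean of $w$ between $x-\al$ and $x$. Then $r=-w'$ and $p-s=\bar w-w\ge-w$. Since $L\le1$, we have $0\le2A^2(1+ps)\le4$. So \eqref{D2} gives
$$
D^2\theta\le\frac{w}{h|\al|}+\frac{4w}{\al^2},\qquad\sgn(\al)(D\theta+\dx\theta)=A\,\frac{\bar w+\tilde w-2w}{|\al|}.
$$
The last expression is at least $-2w/|\al|$ for all $\al$, and at most $4w/h$ for $|\al|=h$. Thus $\mathcal E(D\theta+\dx\theta)\le8w/h+4hw$, and $\dx N(F)\le C_hw$.
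\end{proof}

\subsection{The approximate solutions}

Set $\tau=h^{3/2}$. Then $\tau C_h\to0$ as $h\to0$, and we take $h$ so small that $\tau C_h\le1$. Starting from $f^0=f_0$, define
\begin{equation}\label{scheme}
F^n=K*f^n,\qquad f^{n+1}=F^n+\tau N(F^n).
\end{equation}
If $|f^n|\le Y$ and $|\dx f^n|\le L$, then $F^n$ has the same bounds, and Lemma \ref{step} gives
$$
f^{n+1}\le F^n+(Y-F^n)=Y,\qquad\dx f^{n+1}\le\dx F^n+(L-\dx F^n)=L .
$$
The lower bounds follow in the same way, because $N(-F)=-N(F)$. By induction, $|f^n|\le Y$ and $|\dx f^n|\le L$ for all $n$. The lemma also shows that $|N(F^n)|\le2YC_h$.

Let $f_h$ equal $f^n$ at $t=n\tau$ and be affine in $t$ between these times. Let $F_h=F^n$ for $n\tau\le t<(n+1)\tau$. By \eqref{resolvent} and \eqref{scheme}, for almost every $t$,
\begin{equation}\label{approx}
\partial_tf_h=h^{1/2}\dx^2F_h+\dx\int_I\theta[F_h]\,d\al .
\end{equation}
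Moreover $\|f_h-F_h\|_{L^\infty}\le h+2Y\tau C_h\to0$.

\subsection{Convergence to a weak solution}

We test \eqref{approx} with $\phi\in C_c^\infty(\R)$, using $|\theta|\le\pi/2$ for $|\al|\le1$ and Lemma \ref{tail} for $|\al|>1$. This gives
$$
\Big|\frac{d}{dt}\int_\R f_h\phi\,dx\Big|\le Y\|\phi''\|_{L^1}+\pi\|\phi'\|_{L^1}+16Y\|\phi\|_{L^1}.
$$
Take for $\phi$ a standard mollifier of radius $\ep$ centered at $x$. Since $|\dx f_h|\le1$, we obtain
$$
|f_h(x,t)-f_h(x,t')|\le2\ep+C(\ep,Y)|t-t'|
$$
for every $\ep>0$, uniformly in $x$ and $h$. So the family $f_h$ is bounded and equicontinuous. By the Arzel\`a--Ascoli theorem, along a sequence $h\to0$ both $f_h$ and $F_h$ converge locally uniformly on $\R\times[0,\infty)$ to a continuous function $f$. The limit has the initial value and the bounds stated in the theorem.

Let $\eta\in C_c^\infty(\R\times[0,T))$ and fix $R>1$. We test \eqref{approx} with $\eta$ and apply Lemma \ref{tail} to the part of $I$ where $|\al|>R$. For $h<1/R$,
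\begin{multline*}
\Big|\iint\big(\eta_tf_h+h^{1/2}\eta_{xx}F_h\big)dx\,dt+\int_\R\eta(x,0)f_0\,dx\\
-\iint\eta_x\int_{h<|\al|<R}\theta[F_h]\,d\al\,dx\,dt\Big|\le\frac{16Y\|\eta\|_{L^1}}{R}.
\end{multline*}
For $\al\ne0$ we have $\theta[F_h]\to\theta[f]$ pointwise, and $|\theta|\le\pi/2$. Dominated convergence therefore gives
$$
\Big|\iint\eta_tf\,dx\,dt+\int_\R\eta(x,0)f_0\,dx-\iint\eta_x\int_{|\al|<R}\theta[f]\,d\al\,dx\,dt\Big|\le\frac{16Y\|\eta\|_{L^1}}{R}.
$$
Letting $R\to\infty$ shows that the limit in \eqref{wf} exists and that \eqref{wf} holds. Theorem \ref{thm:weak} is proved.\qed

\begin{thebibliography}{99}

\bibitem{Cam} S. Cameron. Global well-posedness for the two-dimensional Muskat problem with slope less than 1. \emph{Anal. PDE} 12 (2019), 997--1022.

\bibitem{Cam3} S. Cameron. Global wellposedness for the 3D Muskat problem with medium size slope. arXiv:2002.00508.

\bibitem{CCFGL} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and M. L\'opez-Fern\'andez. Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves. \emph{Ann. of Math.} 175 (2012), 909--948.

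\bibitem{CCGRS} P. Constantin, D. C\'ordoba, F. Gancedo, L. Rodr\'iguez-Piazza and R. M. Strain. On the Muskat problem: global in time results in 2D and 3D. \emph{Amer. J. Math.} 138 (2016), 1455--1494.

\bibitem{CCGS} P. Constantin, D. C\'ordoba, F. Gancedo and R. M. Strain. On the global existence for the Muskat problem. \emph{J. Eur. Math. Soc.} 15 (2013), 201--227. arXiv:1007.3744.

\bibitem{CGSV} P. Constantin, F. Gancedo, R. Shvydkoy and V. Vicol. Global regularity for 2D Muskat equations with finite slope. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1041--1074.

\bibitem{CG07} D. C\'ordoba and F. Gancedo. Contour dynamics of incompressible 3-D fluids in a porous medium with different densities. \emph{Comm. Math. Phys.} 273 (2007), 445--471.

\bibitem{CG09} D. C\'ordoba and F. Gancedo. A maximum principle for the Muskat problem for fluids with different densities. \emph{Comm. Math. Phys.} 286 (2009), 681--696.

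\bibitem{DLL} F. Deng, Z. Lei and F. Lin. On the two-dimensional Muskat problem with monotone large initial data. \emph{Comm. Pure Appl. Math.} 70 (2017), 1115--1145.

\bibitem{Lax} P. D. Lax. Weak solutions of nonlinear hyperbolic equations and their numerical computation. \emph{Comm. Pure Appl. Math.} 7 (1954), 159--193.

\bibitem{Mat} B.-V. Matioc. The Muskat problem in two dimensions: equivalence of formulations, well-posedness, and regularity results. \emph{Anal. PDE} 12 (2019), 281--332. arXiv:1610.05546.

\bibitem{Muskat} M. Muskat. \emph{The Flow of Homogeneous Fluids through Porous Media.} McGraw-Hill, New York, 1937.

\bibitem{ST} S. Schochet and E. Tadmor. The regularized Chapman--Enskog expansion for scalar conservation laws. \emph{Arch. Rational Mech. Anal.} 119 (1992), 95--107.

\end{thebibliography}

\end{document}
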